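\documentclass[aps,prb,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sech}{\operatorname{sech}}
\begin{document}

\title{Sharp bounds on the impurity dependence of hypersonic attenuation in glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In silica glass, OH impurities strongly enhance the Brillouin attenuation peak near 150~K
but hardly affect the high temperature plateau. We derive sharp bounds for both processes.
The activated peak leaves a minimum tail, whatever the distribution of barriers and
asymmetries. For the attempt time of the intrinsic defects, at least 30\% of it survives at
300~K. The anharmonic damping is treated in the relaxation time approximation, with
three-phonon lifetimes. Impurities of any strength that alter a fraction $\delta$ of the
bonds of any network change it, in natural units, by at most a constant times
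$\delta+\min\{\delta\omega_m\tau,(\delta\omega_m t_m)^{1/2}\}$. Here $\omega_m$ is the top of
the spectrum, $\tau$ the phonon lifetime and $t_m$ a mixing time of the pure host. Both
branches are optimal. An unchanged spectrum and unchanged lifetimes do not suffice to protect
the plateau, whereas fast mixing of the modes does.
\end{abstract}

\maketitle

How sound is damped in a glass, and how much of the damping depends on the sample, are long
standing questions. Above the tunneling regime, three mechanisms are usually retained:

\begin{enumerate}
\item thermally activated jumps of defects. They are described by asymmetric double
wells,\cite{Gilroy} and more recently by connected networks of wells.\cite{Blaber}

\item anharmonic coupling to the thermal vibrations, known as Akhiezer damping or network
viscosity.\cite{Maris71,Fabian99} In dry silica at 35~GHz and 300~K it is estimated to be
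nearly twice the activated loss,\cite{Vacher} and it grows in importance at higher
frequencies.\cite{Devos}

\item scattering by static disorder, which matters on approaching the THz range\cite{Wang}
and is not considered here.
\end{enumerate}

Levelut, Le Parc and Pelous\cite{Levelut} distinguished the first two by comparing samples
containing 20 to 3000~ppm of OH. The peak near 150~K grew eightfold, while the attenuation
above room temperature stayed the same within the 5\% accuracy of the measurements. They
assigned the peak to mechanism~1 and the plateau to mechanism~2. To explain why the plateau
is insensitive to OH, they argued that dilute impurities barely change the vibrational
spectrum, hence the mean phonon lifetime, hence the damping. To our knowledge this argument
has not been turned into a derivation. Existing calculations concern particular computer
glasses,\cite{Fabian99,Liao} a fitted defect distribution for dry silica,\cite{Vacher} or
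crystals with impurity scattering in the Boltzmann equation.\cite{Maris68}

In this paper we replace both qualitative statements by inequalities that hold for arbitrary
disorder. We show that:

\begin{itemize}
\item an activated peak cannot be confined to low temperature. Its smallest possible tail is
fixed by the attempt time alone;
\item the change that impurities cause in the phonon lifetimes and in the anharmonic damping
obeys a general bound, which for the damping is optimal. The step from unchanged lifetimes to
unchanged damping is false in general, and we give a condition under which it holds.
\end{itemize}

For the activated process we use the standard expression\cite{Gilroy,Vacher} of the internal
friction at angular frequency $\Omega$,
\begin{equation}
Q^{-1}_{\rm rel}=\frac{\beta}{\rho v^2}\int d\mu\,
\sech^2\frac{\beta\Delta}{2}\;\frac{\Omega\tau_d}{1+\Omega^2\tau_d^2},
\qquad \tau_d=\tau_0\,e^{\beta V}\sech\frac{\beta\Delta}{2}.
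\label{rel}
\end{equation}
Here $\beta=1/k_BT$, $\rho$ is the density and $v$ the sound velocity. The weight $d\mu$
includes the squared deformation potential. It is any positive, temperature independent
distribution of barriers $V$, asymmetries $\Delta$ and attempt times $\tau_0$. We only require
that the barrier top lie above both wells, $V\ge|\Delta|/2$.

For the anharmonic process we take a network with $n$ internal coordinates $x_b$, called
bonds, which may be stretches or bends. They are linear in the mass weighted displacements,
$x=Au$. Under the strain $e$ of the sound wave, the potential energy is
\begin{equation}
U=\tfrac12\,x^T(1-2e\hat\gamma)\,x+\tfrac16\sum_b\alpha_bx_b^3 .
\end{equation}
The real symmetric matrix $\hat\gamma$ includes the effect of internal strain, and we write
$\hat\alpha={\rm diag}(\alpha_b)$. Let $W=(AA^T)^{1/2}$, and let $P$ project on the range of
$A$. The nonzero eigenvalues $\omega_j$ of $W$ are the mode frequencies. The normalized
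eigenvectors $\psi_j$ give the bond pattern of each mode, and $\psi_j^T\hat\gamma\psi_j$ is
its Gr\"uneisen parameter. The heat capacity of a mode, in units of $k_B$, is
$c(\omega)=(z/\sinh z)^2$ with $z=\beta\hbar\omega/2$. We put
\begin{equation}
D=Pc(W),\qquad \bar\gamma=\frac{\Tr D\hat\gamma}{\Tr D},\qquad
S=D^{1/4}(\hat\gamma-\bar\gamma)D^{1/4}.
\end{equation}
In a volume $\mathcal V$, the relaxation time approximation reads
\begin{equation}
Q^{-1}_{\rm anh}=\frac{\Omega k_BT}{\rho v^2\mathcal V}\,\chi[S],\qquad
\chi[S]=\sum_{j,l}S_{jl}^2\,
\frac{r_{jl}}{r_{jl}^2+(\omega_j-\omega_l-\Omega)^2}.
\label{anh}
\end{equation}
Here $S_{jl}=\psi_j^TS\psi_l$, $r_{jl}=[r(\omega_j)+r(\omega_l)]/2$, and $r(\omega)$ is the
energy relaxation rate. The terms $j=l$ have the Akhiezer form used in
Refs.~\onlinecite{Fabian99} and \onlinecite{Vacher}. The other terms couple modes that overlap
within their linewidths, as in current theories of heat transport in
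glasses.\cite{Isaeva,Simoncelli} They are needed in a large sample, where the level spacing is
far below $r$.

The rates are calculated from the same potential. The symmetrized correlation and the
response function of the $x_b$ are
\[
X(t)=PE(W)\cos Wt,\qquad Y(t)=W\sin Wt,
\]
with $E(\omega)=(\hbar\omega/2)\coth z$. By Wick's theorem, the response function of the
$x_b^2/2$ is the entrywise product $X\circ Y$. Mode $j$ couples to
$\omega_j\sum_b\alpha_b\psi_{jb}x_b^2/2$, so its three-phonon golden rule rate is
\begin{equation}
\Gamma_j=\omega_j\int_0^\infty dt\,e^{-t/t_c}\sin(\omega_jt)\;
\psi_j^T\hat\alpha\,[X(t)\circ Y(t)]\,\hat\alpha\psi_j .
\label{golden}
\end{equation}
The usual broadening $1/t_c$ of energy conservation is held fixed. We average these rates over
finitely many frequency bands, defined by smooth functions $\phi_a\ge0$ whose sum is one:
\begin{equation}
r(\omega)=\sum_a\phi_a(\omega)\,r_a,\qquad
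r_a=\frac{1}{nw_a}\sum_j\phi_a(\omega_j)c(\omega_j)\Gamma_j,\qquad
w_a=\frac1n\Tr\phi_a(W)D .
\label{bands}
\end{equation}
A single band gives the mean thermal relaxation time of Refs.~\onlinecite{Vacher} and
\onlinecite{Levelut}. In the host we assume $w_a>0$ and $r_a>0$, and we write
$1/\tau=\min r_a$ and $r_+=\max r_a$.

Primes denote the doped sample. We use the operator norm $\|\cdot\|$ and the trace norm
$\|\cdot\|_1$, which is the sum of the singular values. In both samples, let $W$, $P$,
$\hat\gamma$ and $\hat\alpha$ have operator norms at most $M_*=\omega_m$, $1$, $\gamma_*$ and
$\alpha_*$ respectively. The doping is measured by any number $\delta$ such that
\begin{equation}
\|M'-M\|_1\le4n\delta M_*\qquad\text{for } M=W,\ P,\ \hat\gamma,\ \hat\alpha .
\label{delta}
\end{equation}
We show below that arbitrary changes of $m$ bonds satisfy Eq.~(\ref{delta}) with $\delta=m/n$.
This includes cutting bonds, changing masses and adding atoms. Any weak distortion of the rest
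of the network adds its own trace norm to Eq.~(\ref{delta}).

One more property of the host is needed. Choose a smooth real function $f(\omega)$,
representing the part of $S_{jj}$ that depends on frequency only, and put $Z=S-Pf(W)$. Let
$\chi_\lambda$ denote the sum in Eq.~(\ref{anh}) with every rate replaced by $\lambda$. The
mixing time is
\begin{equation}
t_m=\sup_{\lambda\ge r_+}\frac{\chi_\lambda[Z]}{n\gamma_*^2}.
\label{tm}
\end{equation}
This is the Green--Kubo time over which harmonic motion alone erases the remaining stress $Z$.
For a smooth function $g$, we write $|g|$ for the largest of $|g(\omega)|$,
$\omega_m|dg/d\omega|$ and $\omega_m^2|d^2g/d\omega^2|$ on $[0,\omega_m]$.

Two results hold within these models.

\medskip\noindent{\bf Theorem 1.} {\it Suppose that all defects have
$\tau_0\ge\tau_{\min}$, with $\Lambda=\ln(1/\Omega\tau_{\min})>0$. Let $\theta=T_1/T_2<1$. At
fixed $\Omega$ and $\rho v^2$,
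\begin{equation}
Q^{-1}_{\rm rel}(T_2)\ge\theta h\,Q^{-1}_{\rm rel}(T_1),\qquad
h=\min_y\frac{\cosh y}{\cosh[\theta y-(1-\theta)\Lambda]}.
\label{tail}
\end{equation}
Equality is reached by one kind of symmetric double well.}

\medskip\noindent{\bf Theorem 2.} {\it For $\delta\le\delta_0$, every band rate satisfies
$|r_a'/r_a-1|\le C\delta$. Moreover, at every $\Omega$,
\begin{equation}
\frac{|\chi'[S']-\chi[S]|}{n\gamma_*^2\tau}\le
C\Big[\delta+\min\big\{\delta\omega_m\tau,\ \sqrt{\delta\omega_mt_m}\,\big\}\Big].
\label{main}
\end{equation}
The constants $C$ and $\delta_0>0$ depend only on $\beta\hbar\omega_m$, the $w_a$, the
$|\phi_a|$, $|f|/\gamma_*$ and $r_*\tau$, where
$r_*=\alpha_*^2E(\omega_m)\,\omega_m^2t_c(1+\omega_mt_c)$. Neither branch of the minimum can
be lowered by more than a constant factor.}

\medskip
The constants do not depend on the size of the sample or on the positions of the impurities.
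They do not depend on the overall strength of the cubic terms either, since this cancels in
$r_*\tau$. The second branch of Eq.~(\ref{main}) therefore remains useful for arbitrarily long
lifetimes.

We begin with the low temperature peak. For a given defect, let $y_i=\ln[\Omega\tau_d(T_i)]$,
so that the last factor in the integral of Eq.~(\ref{rel}) is $\frac12\sech y_i$. The function
\[
\ln\frac{\tau_{\min}}{\tau_d}=\ln\Big\{\frac{\tau_{\min}}{2\tau_0}
\big[e^{-\beta(V-\Delta/2)}+e^{-\beta(V+\Delta/2)}\big]\Big\}
\]
equals $-(y+\Lambda)$. It is convex and nonincreasing in $\beta$, and it is not positive at
$\beta=0$. Comparing its values at $\beta_1$ and at $\beta_2=\theta\beta_1$ gives
\[
\theta y_1-(1-\theta)\Lambda\le y_2\le y_1 .
\]
On any interval, $\sech y$ is smallest at an end point. Also $h\le1$, as the choice
$y=-\Lambda$ shows. Hence $\sech y_2\ge h\sech y_1$. The factor $\sech^2(\beta\Delta/2)$ cannot
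decrease on heating, and the prefactor $\beta$ is multiplied by $\theta$. Integration over
$d\mu$ proves Eq.~(\ref{tail}).

The logarithm of the ratio defining $h$ tends to $+\infty$ as $|y|\to\infty$. It is stationary
when
\begin{equation}
\tanh y=\theta\tanh[\theta y-(1-\theta)\Lambda].
\label{root}
\end{equation}
At any such point its second derivative is $1-\theta^2>0$, so there is a single root $y_*$,
which is the minimum. The first derivative at $y=-\Lambda$ is $-(1-\theta)\tanh\Lambda<0$, so
$y_*>-\Lambda$. The well with $\Delta=0$, $\tau_0=\tau_{\min}$ and $V=k_BT_1(\Lambda+y_*)$ is
thus admissible, and it gives equality. This completes the proof of Theorem~1.

It is well known that a spread of relaxation times broadens a Debye peak,\cite{Nowick} and that
activated loss eventually falls as $1/T$.\cite{Fabian99} Equation~(\ref{tail}) supplies the
best constant between any two temperatures, with arbitrary asymmetries and attempt times. This
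is useful for the OH defects because their distribution is unknown.

Ultrasonic data\cite{Vacher} give $\tau_0=10^{-12.2\pm0.14}$~s for the intrinsic defects of
silica, that is about 0.63~ps. With this value for $\tau_{\min}$ and a Brillouin shift of
34~GHz, $\Lambda=2.00$. For $T_1=150$~K and $T_2=300$~K, Eq.~(\ref{root}) gives $y_*=-0.449$
and $\theta h=0.30$. The lower end of the error bar on $\tau_0$ gives 0.26. For $T_2=400$~K and
600~K the fractions are 0.19 and 0.10. We neglect the drift of $v$ and of the Brillouin shift,
which is a few percent over this range.

The peak heights quoted in Ref.~\onlinecite{Levelut} are 0.12~GHz for 3000~ppm of OH and
0.015~GHz for 20~ppm, on a plateau of about 0.15~GHz. Suppose that OH adds defects and leaves
the other losses unchanged. If these defects had the intrinsic attempt time, their excess of
0.105~GHz would leave at least 0.031~GHz at 300~K. This is 21\% of the plateau, whereas two
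5\% errors allow only 0.015~GHz.

If the reported agreement of the plateaus holds down to 300~K, it follows that defects with
$\tau_0\ge0.63$~ps supply less than half of the OH peak. Solving $\theta h=0.015/0.105$ further
shows that some of the OH defects have $\tau_0\le0.13$~ps. Allowing another 5\% for the lower
fictive temperature of the wet sample changes these figures to about three quarters and
0.30~ps. A short attempt time points to a light moving unit. It thus favors a direct role of the
hydroxyl group, a question left open in Ref.~\onlinecite{Levelut}, although it does not prove
it. This inference uses only the values stated in the text of that work. It can be tested by
remeasuring the difference between the two linewidths at 300~K.

We turn to the plateau, and first check Eq.~(\ref{delta}) for local impurities. Let $m$ rows of
$A$ be changed, together with the corresponding $\alpha_b$ and the corresponding rows and
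columns of $\hat\gamma$. Absent bonds are zero rows, and absent atoms are zero columns. The
difference $A'A'^T-AA^T$ has rank at most $2m$ and norm at most $\omega_m^2$. For positive
semidefinite matrices, Ando's inequality\cite{Ando} states that
$\|M^{1/2}-N^{1/2}\|_1\le\Tr|M-N|^{1/2}$. Hence $\|W'-W\|_1\le2m\omega_m$.

The vectors of $\ker A^T$ that vanish on the altered bonds form a subspace shared with
$\ker A'^T$. It has codimension at most $m$ in each kernel, so $\|P'-P\|_1\le2m$. The
differences of $\hat\gamma$ and of $\hat\alpha$ have rank at most $2m$, and norms at most
$2\gamma_*$ and $2\alpha_*$. Thus $\delta=m/n$ is admissible.

The proof of Theorem~2 uses standard tools of trace norm perturbation theory.\cite{Simon}
Products are compared by replacing one factor at a time, using
$\|MN\|_1\le\|M\|\,\|N\|_1$. If the Hermitian parts of $K$ and $K'$ are at least
$\lambda/2\ge0$, Duhamel's formula gives
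\begin{equation}
\|e^{-K't}-e^{-Kt}\|_1\le t\,e^{-\lambda t/2}\,\|K'-K\|_1 .
\label{duhamel}
\end{equation}
It follows that, for any smooth $g$,
\begin{equation}
\|g(W')-g(W)\|_1\le Cn\delta\,|g| .
\label{smooth}
\end{equation}
Indeed, extend $g$ to a function of compact support and write
$g(\omega)=\int\tilde g(s)e^{i\omega s}ds$. Equation~(\ref{duhamel}) bounds the left side by
$\|W'-W\|_1\int|s\tilde g(s)|ds$. The integral is at most $C|g|/\omega_m$, by the
Cauchy--Schwarz inequality and Plancherel's identity. Finally, Schur's
inequality\cite{Horn} $\|M\circ N\|\le\|M\|\,\|N\|$ gives, for real symmetric matrices,
\begin{equation}
\Big|\sum_{b,b'}B_{bb'}M_{bb'}N_{bb'}\Big|\le\|B\|_1\|M\|\,\|N\| .
\label{schur}
\end{equation}
The sum is symmetric in the three matrices, so the trace norm may be placed on any one of them.
The proof now has four steps.

(i) {\it Coupling to strain.} By Eqs.~(\ref{delta}) and (\ref{smooth}), $D$ and
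$D^{1/4}=Pc(W)^{1/4}$ change by at most $Cn\delta$ in trace norm. Hence
$|w_a'-w_a|\le C\delta$. For small $\delta$ the denominator of $\bar\gamma$ stays above
$\frac12n\sum_aw_a$, so $|\bar\gamma'-\bar\gamma|\le C\delta\gamma_*$. Therefore
\begin{equation}
\|S\|,\ \|S'\|\le2\gamma_*,\qquad\|S'-S\|_1\le Cn\delta\gamma_* .
\label{S}
\end{equation}

(ii) {\it Lifetimes.} Equations~(\ref{golden}) and (\ref{bands}) can be written
\[
nw_ar_a=\int_0^\infty dt\,e^{-t/t_c}\sum_{b,b'}B_{bb'}X_{bb'}Y_{bb'},
\qquad B=\hat\alpha\,\phi_a(W)D\,Y\hat\alpha .
\]
The norms of $B$, $X$ and $Y$ are at most $\alpha_*^2\omega_m$, $E(\omega_m)$ and $\omega_m$.
By Eqs.~(\ref{delta}), (\ref{duhamel}) and (\ref{smooth}), each of them changes in trace norm by
at most $Cn\delta(1+\omega_mt)$ times its norm bound. Equation~(\ref{schur}) then gives
\[
w_ar_a\le r_*,\qquad|w_a'r_a'-w_ar_a|\le C\delta r_* .
\]
Since $r_a\ge1/\tau$, this proves $|r_a'/r_a-1|\le C\delta$. It also gives $r_+\le C/\tau$ and
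$|r|\le C/\tau$.

The logarithmic derivative of $r/(r^2+y^2)$ with respect to $r$ lies between $-1$ and $1$.
Replacing the function $r'(\omega)$ by $r(\omega)$ therefore changes each term of $\chi'[S']$ by
a factor $1+O(\delta)$. The sum is at most $Cn\gamma_*^2\tau$, so it changes by at most
$Cn\gamma_*^2\tau\delta$. From now on we use the same function $r$ in both samples.

(iii) {\it The first branch.} Put $K=iW+r(W)/2$. Evaluating the trace in the eigenbasis of $W$
shows that, for any real symmetric $M$,
\[
\chi[M]={\rm Re}\int_0^\infty dt\,e^{i\Omega t}\,
\Tr\big[Me^{-Kt}Me^{-K^\dagger t}\big].
\]
We have $\|e^{-Kt}\|\le e^{-t/2\tau}$ and $\|K'-K\|_1\le Cn\delta(\omega_m+1/\tau)$. Let $M$ and
$M'$ have norms at most $C\gamma_*$, with $\|M'-M\|_1\le Cn\delta\gamma_*$. Replacing the four
factors in turn and using Eq.~(\ref{duhamel}), we obtain
\begin{equation}
|\chi'[M']-\chi[M]|\le Cn\gamma_*^2\delta\,(\tau+\omega_m\tau^2).
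\label{first}
\end{equation}
With $M=S$ this is the first branch of Eq.~(\ref{main}). The same calculation with a constant
rate $\lambda$ gives
\begin{equation}
|\chi'_\lambda[M']-\chi_\lambda[M]|\le
Cn\gamma_*^2\delta\,(\lambda^{-1}+\omega_m\lambda^{-2}).
\label{lambda}
\end{equation}

(iv) {\it The second branch.} Put $F=Pf(W)$ and $F'=P'f(W')$, so that $Z=S-F$, and let
$Z'=S'-F'$. Because $F$ is diagonal in the modes,
\[
\chi[S]=\Tr\big[(2S-F)F\,\ell(W)\big]+\chi[Z],\qquad
\ell(\omega)={\rm Re}\,\frac{1}{r(\omega)-i\Omega},
\]
and likewise in the doped sample. Step (ii) gives $|\ell|\le C\tau$ for all $\Omega$. By
Eqs.~(\ref{smooth}) and (\ref{S}), the trace therefore changes by at most
$Cn\gamma_*^2\tau\delta$. No factor $\omega_m\tau$ appears, because in each sample $F$ commutes
with the harmonic evolution of that sample.

To bound the remainder, note that for $1/\tau\le r\le\lambda$,
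\[
\frac{r}{r^2+y^2}=\frac1r\,\frac1{1+y^2/r^2}\le\tau\lambda\,\frac{\lambda}{\lambda^2+y^2}.
\]
Hence $\chi[Z]\le\tau\lambda\chi_\lambda[Z]$ for every $\lambda\ge r_+$, and the same holds with
primes. Equation~(\ref{lambda}) applies to the pair $Z$, $Z'$. With Eq.~(\ref{tm}) it gives
\[
0\le\chi[Z],\ \chi'[Z']\le
Cn\gamma_*^2\tau\,\big(\lambda t_m+\delta+\delta\omega_m/\lambda\big).
\]
If $\lambda_*=(\delta\omega_m/t_m)^{1/2}\ge r_+$, the choice $\lambda=\lambda_*$ yields the
second branch. (If $t_m=0$, let $\lambda\to\infty$.) If instead $\lambda_*<r_+$, then
$\delta\omega_m\tau\le r_+\tau\sqrt{\delta\omega_mt_m}$. Since $r_+\tau\le C$, the second branch
then follows from the first. This proves Eq.~(\ref{main}).

A single example shows that both branches are optimal. We use classical statistics, one band and
$\Omega\to0$. Take identical long rings with $x_b=\frac12\omega_m(u_{b+1}-u_b)$ and equal
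$\alpha_b$, so that $\omega(q)=\omega_m|\sin(q/2)|$. A fraction $p$ of the rings is grouped in
pairs, with $\hat\gamma=+\gamma_*$ on one ring and $-\gamma_*$ on the other. On the remaining
rings $\hat\gamma=0$. In the limit of long rings $S=\hat\gamma$, and
\[
\chi=np\gamma_*^2\tau .
\]
Now cross the two rings of each pair at every $L$th bond, so that each continues on its partner.
This alters a fraction $\delta=p/L$ of the bonds. If the ring length is a multiple of $2L$, the
result is again a set of identical rings. The spectrum and all the rates $\Gamma_j$ are
therefore {\it exactly} unchanged.

Along a crossed ring, however, $\hat\gamma$ changes sign every $L$ bonds. Its Fourier components
have wave vectors $k$ that are odd multiples of $\pi/L$, for which $|\sin(k/2)|\ge1/L$. Thus
\[
|\omega(q+k)-\omega(q)|\ge\frac{|\omega^2(q+k)-\omega^2(q)|}{2\omega_m}
\ge\frac{\omega_m}{2L}\,|\sin(q+k/2)| .
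\]
The average of $\lambda/(\lambda^2+a^2\sin^2q)$ over $q$ is $(\lambda^2+a^2)^{-1/2}\le1/a$.
Summing over $k$ with Parseval's identity, we find for the crossed rings, at every $\lambda$,
\[
\chi_\lambda\le np\gamma_*^2\,\frac{2L}{\omega_m}.
\]
Crossing therefore at least halves the damping when $L\le\omega_m\tau/4$. The left side of
Eq.~(\ref{main}) is then at least $p/2$.

With $L=\omega_m\tau/4$ we have $p/2=\delta\omega_m\tau/8$, which is the first branch. For the
second, take the crossed rings as the host and let the impurities uncross them. With $f=0$ we
have $t_m\le2pL/\omega_m$, so $p/2\ge(\delta\omega_mt_m/8)^{1/2}$ for every
$\tau\ge4L/\omega_m$. In particular, $p=1/L$ keeps $t_m\le2/\omega_m$ and gives a change of at
least $\sqrt\delta/2$, so the square root cannot be avoided. This completes the proof of
Theorem~2.

For $p=1$, a fraction $4/\omega_m\tau$ of altered bonds halves the anharmonic damping without
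changing any frequency or lifetime. The mechanism is the one known in dirty
crystals:\cite{Maris68} elastic scattering equalizes the populations of modes that have the same
frequency but different Gr\"uneisen parameters. The effect is not negligible at the doping levels
of interest. In silica, 3000~ppm by weight is about one OH per hundred SiO$_2$ units. With
$\omega_m$ of order $10^{14}$~s$^{-1}$ and $\tau$ of order 1~ps or somewhat
less,\cite{Fabian99} $\delta\omega_m\tau$ is of order one at room temperature. An argument based
only on the spectrum and the lifetimes therefore cannot account for the observed insensitivity.

Theorem~2 gives two conditions that do protect the plateau. The first is high temperature. In the
classical limit $\tau\propto1/T$, so the first branch falls as $1/T$ in any network. The second
is a short mixing time, meaning that the host has already equalized modes of equal frequency. The
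bound is then of order $(\delta\omega_mt_m)^{1/2}$, however long the lifetime. This behavior is
expected of the extended, nonpropagating modes of a glass, whose Gr\"uneisen parameters were
found numerically to depend essentially on frequency alone.\cite{Fabian97,Fabian99} In a crystal,
by contrast, $t_m$ is in general of order $\tau$.

The scope of these results should be kept in mind. Theorem~1 concerns independent double wells,
not connected networks of wells. Theorem~2 concerns Eqs.~(\ref{anh})--(\ref{bands}), not the exact
anharmonic dynamics, and it does not cover impurity modes that relax much more slowly than their
band. Its scale is set by the largest coupling $\gamma_*$. If a few resonant modes with very large
Gr\"uneisen parameters carry the damping,\cite{Fabian99} the bound on the relative change is
weaker, and such modes also lengthen $t_m$. We have neither optimized $C$ nor evaluated $t_m$ for
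silica, so the theorem does not by itself reproduce the measured 5\%.

The different responses of the two processes to impurities thus obey sharp laws. An activated peak
always extends into the plateau, by at least the fraction in Eq.~(\ref{tail}). The room
temperature linewidth of a wet sample can therefore serve as an impurity free reference only if the
added defects have short attempt times. Impurities change the band averaged phonon lifetimes in
proportion to their concentration at most. Their largest possible effect on the anharmonic damping
is given by Eq.~(\ref{main}), and is controlled by how fast the pure glass mixes its own modes.

\section*{Acknowledgment}
All experimental values are taken from the cited publications. No measurement or simulation was
carried out for this work.

\begin{thebibliography}{99}
\bibitem{Gilroy} K. S. Gilroy and W. A. Phillips, Philos. Mag. B {\bf 43}, 735 (1981).
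\bibitem{Blaber} S. Blaber and J. Rottler, arXiv:2607.17434 (2026).
\bibitem{Maris71} H. J. Maris, in {\it Physical Acoustics}, Vol. VIII, edited by W. P. Mason and
R. N. Thurston (Academic, New York, 1971), p. 279.
\bibitem{Fabian99} J. Fabian and P. B. Allen, Phys. Rev. Lett. {\bf 82}, 1478 (1999).
\bibitem{Vacher} R. Vacher, E. Courtens, and M. Foret, Phys. Rev. B {\bf 72}, 214205 (2005).
\bibitem{Devos} A. Devos {\it et al.}, {\it Hypersound damping in vitreous silica measured by
picosecond acoustics}, arXiv:0803.0832 (2008).
\bibitem{Wang} P.-J. Wang {\it et al.}, {\it Quartic scaling of sound attenuation with frequency in
vitreous silica}, arXiv:2310.11832 (2023).
\bibitem{Levelut} C. Levelut, R. Le Parc, and J. Pelous, {\it Dynamic sound attenuation at
hypersonic frequencies in silica glass}, arXiv:cond-mat/0601096 (2006).
\bibitem{Liao} Y. Liao and J. Shiomi, arXiv:2006.07773 (2020).
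\bibitem{Maris68} H. J. Maris, Phys. Rev. {\bf 175}, 1077 (1968).
\bibitem{Isaeva} L. Isaeva, G. Barbalinardo, D. Donadio, and S. Baroni, Nat. Commun. {\bf 10}, 3853
(2019).
\bibitem{Simoncelli} M. Simoncelli, N. Marzari, and F. Mauri, Nat. Phys. {\bf 15}, 809 (2019).
\bibitem{Nowick} A. S. Nowick and B. S. Berry, {\it Anelastic Relaxation in Crystalline Solids}
(Academic, New York, 1972).
\bibitem{Ando} T. Ando, Math. Z. {\bf 197}, 403 (1988).
\bibitem{Simon} B. Simon, {\it Trace Ideals and Their Applications}, 2nd ed. (American Mathematical
Society, Providence, 2005).
\bibitem{Horn} R. A. Horn and C. R. Johnson, {\it Topics in Matrix Analysis} (Cambridge University
Press, 1991), Sec. 5.5.
\bibitem{Fabian97} J. Fabian and P. B. Allen, Phys. Rev. Lett. {\bf 79}, 1885 (1997).
\end{thebibliography}

\end{document}
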